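# The exact achievable delay margin of a linear plant

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the intervals $[a,b]$ for which one linear time-invariant controller can stabilize a given strictly proper rational plant for every constant input delay in $[a,b]$. Apart from an explicit condition on imaginary poles, there is exactly one obstruction. It is a rational all-pass filter that reduces the number of unstable poles of the plant and has phase delay in $[a,b]$ up to the frequency $2\pi/(b-a)$. When no such filter exists, a controller is obtained from a linear inequality.

For $a=0$ this solves the delay margin problem of Davison and Miller. The maximal margin is the value of an explicit quasiconvex program with one variable for each right half-plane pole or zero. We also show that, for a first-order unstable plant with a long nominal delay, predictor feedback tolerates asymptotically at most half of the optimal delay error.

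## 1. The problem and previous results

Let $\mathbb C_+$ be the open right half-plane. A function $f$ is *real* if $f(\bar s)=\overline{f(s)}$. Throughout, $P\not\equiv0$ is a scalar, real, strictly proper rational function.

A *controller* is any real meromorphic function $C$ on $\mathbb C_+$. It *stabilizes* $G$ if
$$\frac1{1+GC},\quad \frac G{1+GC},\quad \frac C{1+GC}\ \in H^\infty(\mathbb C_+).$$
Infinite-dimensional controllers, such as predictors, are thus allowed. An interval $[a,b]$ is *stabilizable* if one controller stabilizes $e^{-\tau s}P$ for all $\tau\in[a,b]$. The *achievable delay margin* is
$$\mathrm{DM}(P)=\sup\{h:\ [0,h]\text{ is stabilizable}\}.$$

Karafyllis and Krstic [1] estimate the delay error tolerated by one controller, the predictor feedback. The underlying question is how much error the best controller can tolerate. Determining $\mathrm{DM}(P)$ was posed as an open problem by Davison and Miller [2]. The best previous results known to me are the following.

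* **Upper bounds.** Middleton and Miller [3] proved that $\mathrm{DM}(P)<\infty$ exactly when $P$ has a nonzero pole in $\overline{\mathbb C}_+$, and gave explicit upper bounds. Ju and Zhang [4, 5] improved these for particular configurations.
* **Exact values.** The bounds of [3] are tight in a few special cases. For example, the margin is $2/p$ for a single unstable pole $p$, and $2/p-2/z$ if there is also a single real zero $z>p$.
* **Lower bounds.** Qi, Zhu and Chen [6] and Ringh, Karlsson and Lindquist [7, 8] obtained lower bounds for general plants from small-gain conditions and analytic interpolation.

The problem is described as unsolved in [8]. Even the case of one pole $p$ and one zero $z<p$ is listed as unknown in [7]. The restriction to time-invariant controllers is essential, since time-varying ones achieve arbitrarily large margins [9].

## 2. Results

Let $p_1,\dots,p_n$ be the poles and $z_1,\dots,z_m$ the zeros of $P$ in $\mathbb C_+$, with multiplicity. Let $\omega_P$ be the largest modulus of a pole on the imaginary axis, or $0$ if there is none. Imaginary poles and zeros may have any multiplicity.

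Fix $0\le a<b$ and put
$$h=b-a,\qquad \Omega=2\pi/h .$$

Unless stated otherwise, a *Blaschke product* is a finite real product $\prod_j\frac{1-s/\lambda_j}{1+s/\lambda_j}$ with $\lambda_j\in\mathbb C_+$. Let $B_p$ and $B_z$ be the Blaschke products with zeros $p_j$ and $z_k$ respectively.

**Definition.** An *obstruction* for $[a,b]$ is a function
$$\Delta=\frac{B_p\,U}{B_z\,V},\qquad U,V\text{ Blaschke products},\quad \deg V<n, \tag{1}$$
whose continuous phase lag $\psi$, defined by $\Delta(i\omega)=e^{-i\psi(\omega)}$ and $\psi(0)=0$, satisfies
$$a\omega\le\psi(\omega)\le b\omega\qquad(0\le\omega\le\Omega). \tag{2}$$

Condition (1) says that $P\Delta$ has fewer poles in $\mathbb C_+$ than $P$. Condition (2) says that at each frequency $\Delta$ looks like one of the permitted delays. Above $\Omega$, every phase does.

**Theorem 1.** *The following are equivalent.*

1. *$[a,b]$ is stabilizable.*
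2. *$[a,b]$ is stabilizable by a strictly proper rational controller.*
3. *The linear inequality (8) of Section 4 has a solution.*
4. *$\omega_P<\Omega$, and there is no obstruction for $[a,b]$.*

For $a=0$ the criterion is finite-dimensional. Put
$$d(s)=\prod_{j=1}^n(1+s/p_j)\prod_{k=1}^m(1-s/z_k).$$

**Theorem 2.** *The interval $[0,h]$ is stabilizable if and only if $h\omega_P<2\pi$ and no nonzero real polynomial $q$ with $\deg q<n+m$ satisfies*
$$\operatorname{Im}\,(dq)(i\omega)\ge0\quad(\omega>0),\qquad \operatorname{Im}\big[e^{-ih\omega/2}(dq)(i\omega)\big]\le0\quad(0<\omega<2\pi/h). \tag{3}$$
*Consequently*
$$\boxed{\ \mathrm{DM}(P)=\min\Big\{\frac{2\pi}{\omega_P},\ \ \inf_q\ \sup_{\omega>0}\ \frac{2\arg\,(dq)(i\omega)}{\omega}\Big\}.\ } \tag{4}$$
*The infimum is over nonzero real $q$ with $\deg q<n+m$ that satisfy the first inequality in (3). Here $\arg\in[0,\pi]$, $\arg0=0$, and $2\pi/0=\inf\emptyset=\infty$.*

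The inequalities (3) are linear in the $n+m$ coefficients of $q$, so (4) is a quasiconvex program. Section 7 derives explicit formulas for $n+m=2$ and the comparison with predictor feedback.

The results concern constant unknown delays. Time-varying delays, also studied in [1], and multi-input plants are not treated.

**Sources of the ideas.** Replacing a delay by an all-pass filter to obtain upper bounds is the method of [3]. The main new assertion here is that such filters account for every failure of stabilizability. Absorbing a multiplier into the Youla parameter follows Rantzer and Megretski [10], and reading the dual problem as an unstable cancellation follows Ghulchak and Rantzer [11]. Those works treat convex rank-one uncertainty, whereas an uncertain delay traces a circular arc that closes at frequency $\Omega$. We handle this with a positive-real multiplier that is purely imaginary above $\Omega$.

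## 3. Preliminaries and necessity

Let $\mathcal A$ be the algebra of functions analytic in $\mathbb C_+$ and continuous on $\overline{\mathbb C}_+\cup\{\infty\}$. Let $\mathcal A_0$ consist of those vanishing at $\infty$. Let $\mathcal R$ and $\mathcal R_0$ be the real rational members of $\mathcal A$ and $\mathcal A_0$. They are uniformly dense among the real members. Unmarked integrals are over $\omega\in\mathbb R$, with $s=i\omega$.

We use these standard Hardy space facts [12].

* **(H1)** (F. and M. Riesz.) A finite complex measure on $\mathbb R$ that annihilates $(1+i\omega)^{-k}$ for all $k\ge1$ equals $f(i\omega)\,d\omega$ for some $f\in H^1$.
* **(H2)** (Smirnov.) Let $\ell\in\{1,\infty\}$. If $f\in H^\ell$, $O$ is bounded and outer, and $f/O\in L^\ell$ on the axis, then $f/O\in H^\ell$.
* **(H3)** If $f\in H^1$, then $\int fe^{i\omega t}=0$ for $t\le0$. In particular, $\int fg=0$ for $f,g\in H^2$.
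* **(H4)** Let $f\in H^\infty$ be nonzero, real and meromorphic in $\mathbb C$. Its inner factor, normalized to equal $1$ at $0$, is real and meromorphic. It is $e^{-\beta s}$, with $\beta\ge0$, times a possibly infinite Blaschke product.

We call the inner functions in (H4) *meromorphic inner functions*.

Write $P=N/M$, where $N\in\mathcal R_0$ and $M\in\mathcal R$ have no common zero in $\overline{\mathbb C}_+$, and $M(\infty)=1$. Put $N_a=e^{-as}N$. By Hermite interpolation at the zeros of $M$, choose $X_*\in\mathcal R_0$ such that
$$Y_*=(1-N_aX_*)/M\in\mathcal A .$$
Put $T_*=N_aX_*$. For real $Q\in H^\infty$ define
$$X=X_*+MQ,\qquad Y=Y_*-N_aQ,\qquad T=N_aX=1-MY,$$
$$W_t=1+(e^{-ts}-1)T=MY+e^{-(a+t)s}NX\qquad(0\le t\le h).$$
Note that $sT$ is bounded. Call $Q$ *admissible* if it is continuous on $\overline{\mathbb C}_+$ and
$$W_t(i\omega)\ne0\qquad(\omega\in\mathbb R,\ 0\le t\le h). \tag{5}$$

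**Lemma 3.** *If $[a,b]$ is stabilizable, an admissible $Q$ exists. If $Q$ is admissible, then $X/Y$ stabilizes $e^{-\tau s}P$ for all $\tau\in[a,b]$, and so does some strictly proper rational controller.*

*Proof.* Let $C$ stabilize the interval. For $\tau=a+t$ put
$$S_t=(1+e^{-\tau s}PC)^{-1},\qquad Y_t=S_t/M,\qquad X_t=CS_t/M.$$
The last two functions are bounded away from the zeros of $M$. Near those zeros they equal $PS_t/N$ and $(1-S_t)/(e^{-\tau s}N)$, which are also bounded. So $X_t,Y_t\in H^\infty$.

Take $Q=X_0Y_*-Y_0X_*$. Since $MY_0+N_aX_0=1$, this gives $X=X_0$, $Y=Y_0$ and $W_t=S_0/S_t$. Hence
$$1/W_t=MY_t+N_aX_t\in H^\infty .$$
The map $t\mapsto W_t$ is norm continuous because $sT$ is bounded. By compactness, $|W_t|\ge\delta>0$ on $\mathbb C_+$ for all $t$.

Now replace $Q(s)$ by $Q(s+\eta)$. The functions $T_*$ and $N_aM$ are uniformly continuous, and $|e^{-t(s+\eta)}-e^{-ts}|\le h\eta$. So the new $W_t(s)$ is uniformly close to the old $W_t(s+\eta)$. For small $\eta>0$ the new $Q$ is admissible.

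Conversely, let $Q$ be admissible. The $W_t$ form a continuous path in $\mathcal A$ with $W_0=1$, $W_t(\infty)=1$, and no boundary zeros. By the argument principle they have no zeros at all, so $|W_t|\ge\delta>0$. For $C=X/Y$ the three closed-loop functions are $MY/W_t$, $e^{-\tau s}NY/W_t$ and $MX/W_t$, all in $H^\infty$.

Replacing $Q$ by $Q/(1+\eta s)$ changes $T$ uniformly by $O(\eta)$. We may therefore assume $X\in\mathcal A_0$, $Y\in\mathcal A$ and $Y(\infty)=1$. Take close uniform approximations $\tilde X\in\mathcal R_0$ and $\tilde Y\in\mathcal R$. Then $M\tilde Y+e^{-\tau s}N\tilde X$ stays bounded away from zero for all $\tau\in[a,b]$, so $\tilde X/\tilde Y$ is the required controller. ∎

**Lemma 4.** *If an admissible $Q$ exists, then $\omega_P<\Omega$ and there is no obstruction, even if $U$ in (1) is allowed to be any meromorphic inner function.*

*Proof.* Suppose $i\omega_0$ is a pole with $\omega_0\ge\Omega$. Then $T(i\omega_0)=1$ and $T(\infty)=0$, so $\operatorname{Re}T(i\omega)=1/2$ for some $\omega>\Omega$. There $|1-T|=|T|$. As $t$ ranges over $[0,h]$, $e^{-i\omega t}$ covers the unit circle, so some $W_t(i\omega)$ vanishes. This contradicts (5).

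Suppose $\Delta$ satisfies (1) and (2). For $0\le\lambda\le1$ put
$$H_\lambda(\omega)=1+\big(e^{-i\lambda(\psi(\omega)-a\omega)}-1\big)T(i\omega).$$
Each value $H_\lambda(\omega)$ equals $W_t(i\omega)$ for some $t\in[0,h]$. For $|\omega|\le\Omega$ this follows from (2), and for $|\omega|\geq\Omega$ it is automatic. So $H_\lambda$ never vanishes. It also tends to $1$ at infinity, uniformly in $\lambda$. Hence $H_1$ has winding number zero.

On the axis $H_1=MY+NX\Delta$, so $VH_1$ is the boundary function of
$$MYV+(N/B_z)XB_pU\in\mathcal A .$$
By the argument principle this function has exactly $\deg V<n$ zeros in $\mathbb C_+$. But both terms are divisible by $B_p$, so it has at least $n$. ∎

## 4. A linear inequality that produces controllers

Let $\mathcal N$ be the convex cone of even functions $\nu\in C^\infty(\mathbb R)$ such that $\nu\ge0$ and $\{\nu>0\}=(-\omega_1,\omega_1)$ for some $\omega_1\in(0,\Omega)$. Define
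$$\alpha(s)=\frac1\pi\int_{\mathbb R}\frac{\nu(t)\,dt}{s-it},\qquad \rho(s)=s\alpha(s),\qquad \rho_\infty=\frac1\pi\int\nu .$$
Then $\alpha\in\mathcal A_0$ is real, $\operatorname{Re}\alpha>0$ in $\mathbb C_+$, and $\operatorname{Re}\alpha(i\omega)=\nu(\omega)$. Also $\rho=\rho_\infty+O(s^{-2})$ at infinity, and
$$\operatorname{Im}\rho(i\omega)=\omega\nu(\omega),\qquad \rho(ix)=\frac1\pi\int_{\mathbb R}\frac{x^2\,\nu(t)}{x^2-t^2}\,dt\quad\text{if }x\neq0,\ \nu(x)=0. \tag{6}$$
The last integral is positive for $|x|\ge\omega_1$. Thus $\alpha$ has no zeros in $\overline{\mathbb C}_+$.

Let $c(\omega)=\omega\cot(h\omega/2)$ for $|\omega|<\Omega$, with $c(0)=2/h$, and let $c=0$ elsewhere. For $\nu\in\mathcal N$ and $Z\in\mathcal R_0$ put
$$J_{\nu,Z}(\omega)=c(\omega)\nu(\omega)+\operatorname{Re}\big[\rho\,(1-2T_*)-2sN_aMZ\big]_{s=i\omega}. \tag{7}$$
This is linear in $(\nu,Z)$. It is even in $\omega$ and continuous on $\mathbb R\cup\{\infty\}$, with value $\rho_\infty>0$ at $\infty$. The inequality in Theorem 1 is
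$$J_{\nu,Z}(\omega)>0\quad\text{for all }\omega\in\mathbb R. \tag{8}$$

**Lemma 5.** *If (8) holds, then $Q=Z/\alpha$ is admissible. Hence the controller*
$$C=\frac{\alpha X_*+MZ}{\alpha Y_*-N_aZ}$$
*stabilizes $e^{-\tau s}P$ for all $\tau\in[a,b]$.*

*Proof.* The function $Q$ is real, bounded, and continuous on $\overline{\mathbb C}_+$. For this $Q$,
$$J_{\nu,Z}=c\nu+\operatorname{Re}[\rho(1-2T)].$$
Suppose $W_t(i\omega)=0$. Then $e^{-i\omega t}\ne1$, and by symmetry we may take $\omega>0$. Solving for $T$ gives $1-2T(i\omega)=i\cot(\omega t/2)$. By (6),
$$J_{\nu,Z}(\omega)=\nu(\omega)\big[c(\omega)-\omega\cot(\omega t/2)\big].$$
This is zero if $\omega\ge\Omega$. It is nonpositive if $\omega<\Omega$, because $0<t\le h$ and $\cot$ decreases on $(0,\pi)$. Both cases contradict (8). ∎

## 5. Duality

**Definition.** A *dual function* is a real function $\zeta\not\equiv0$, meromorphic in $\mathbb C$ and without imaginary poles, that has the following properties.

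* **(D1)** The functions
$$\zeta_1(s)=\frac{B_p(s)\zeta(s)}{1+s},\qquad \zeta_2(s)=\frac{e^{-as}B_z(s)\zeta(-s)}{1+s}$$
belong to $\mathcal A_0$, and $\zeta(x)\to0$ as $x\to+\infty$ along the real axis.
* **(D2)** $\operatorname{Im}\zeta(i\omega)\ge0$ for $\omega>0$, and $\operatorname{Im}[e^{-ih\omega/2}\zeta(i\omega)]\le0$ for $0<\omega<\Omega$.

Condition (D2) says that $0\le\arg\zeta(i\omega)\le\min(h\omega/2,\pi)$ for $\omega>0$.

**Proposition 6.** *Suppose $\omega_P<\Omega$ and (8) has no solution. Then a dual function exists. If $a=0$, it can be taken of the form $q(s)/d(-s)$, where $q$ is a real polynomial with $\deg q<n+m$.*

*Proof.*

**Step 1: separation.** The convex cone of functions $J_{\nu,Z}$ misses the open cone of strictly positive functions in $C(\mathbb R\cup\{\infty\})$. By the Hahn–Banach theorem there is a finite measure $\sigma\ge0$, $\sigma\neq0$, with
$$\int J_{\nu,Z}\,d\sigma\le0\qquad(\nu\in\mathcal N,\ Z\in\mathcal R_0). \tag{9}$$
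We may take $\sigma$ even.

Since $Z$ ranges over a vector space, $\operatorname{Re}\int sN_aMZ\,d\sigma=0$. By symmetry the integral is real, so it vanishes. By (H1), the measure $sN_aM\,d\sigma$ on $\mathbb R$ has an $H^1$ density. Let $\Lambda$ be the finite set of real $x\neq0$ such that $ix$ is a pole or zero of $P$. Then
$$\sigma=v\,d\omega+\sigma_0\delta_0+\sigma_\infty\delta_\infty+\sum_{x\in\Lambda}\sigma_x\delta_x,$$
where $v\ge0$ is even and integrable, and $sN_aMv\in H^1$. The inner factor of $sN_aM$ is $\Theta=e^{-as}B_pB_z$. By (H2), $\Theta v\in H^1$.

**Step 2: the form of $v$.** Thus $v$ is the boundary function of a real meromorphic function $\tilde v$ on $\mathbb C_+$, whose poles lie among the $p_j$ and $z_k$, counted with multiplicity. Let $u$ be the sum of its principal parts at the $p_j$, and $w$ the sum of those at the $z_k$. The rational function
$$R(s)=u(s)+u(-s)+w(s)+w(-s)$$
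is even and strictly proper, hence $O(s^{-2})$. So $E=v-R$ is real-valued, even and integrable on the axis.

The function $\Theta E\in H^1$ is divisible by $B_pB_z$, so $e^{-as}E\in H^1$. By (H3) and evenness, the continuous function $\kappa(t)=\frac1{2\pi}\int Ee^{i\omega t}$ vanishes for $|t|\ge a$. Put
$$y(s)=w(-s)+\int_0^a\kappa(t)e^{-st}\,dt .$$
Then $y\in\mathcal A_0\cap H^2$ and $e^{-as}B_z(s)y(-s)\in\mathcal A_0$. By Fourier inversion,
$$\tilde v(s)=u(s)+u(-s)+y(s)+y(-s),\qquad\text{so}\qquad v=u+\bar u+y+\bar y\ \text{ on the axis}.$$

The limits $u_\infty=\lim xu(x)$ and $y_\infty=\lim xy(x)$ as $x\to+\infty$ exist, and the integral term contributes $\kappa(0)$ to $y_\infty$. Integrating $R$ by residues and using $\int E=2\pi\kappa(0)$ gives
$$\int v=2\pi(y_\infty-u_\infty). \tag{10}$$
Define
$$\zeta(s)=s\big(u(s)+y(s)\big)-(u_\infty+y_\infty).$$
This function satisfies (D1), and
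$$\operatorname{Im}\zeta(i\omega)=\omega v(\omega)/2. \tag{11}$$
If $a=0$, then $\zeta$ is strictly proper and rational, with poles among the $p_j$ and $-z_k$. It therefore has the stated form.

**Step 3: an identity.** We claim that
$$\int J_{\nu,0}\,v=\int\nu\,(cv-2\operatorname{Re}\zeta). \tag{12}$$
Put $\rho_0=\rho-\rho_\infty\in H^2$. Since $\bar u,y\in H^2$, (H3) and (10) give
$$\int v\rho=\int(u+\bar y)\rho_0+2\pi\rho_\infty(y_\infty-u_\infty).$$

Next, $B_z$ divides $T_*$ and $B_p$ divides $1-T_*$. So $\tilde vT_*\rho$ has the same principal parts in $\mathbb C_+$ as $u\rho=u\rho_0+\rho_\infty u$. It is $O(|s|^{-2})$ in $\overline{\mathbb C}_+$, because $e^{-as}\tilde v$ is bounded near infinity and $NX_*=O(s^{-2})$. The residues of $u$ sum to $u_\infty$. Closing the contour to the right gives
$$\int vT_*\rho=\int u\rho_0-2\pi\rho_\infty u_\infty .$$
Therefore
$$\int v\rho(1-2T_*)=\int(\bar y-u)\rho_0+2(u_\infty+y_\infty)\int\nu .$$
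By (H3), $\int(\bar y-u)\bar\rho_0=0$. So on the right we may replace $\rho_0$ by $\rho_0-\bar\rho_0=2i\omega\nu$. Since $\operatorname{Re}(i\omega\bar y)=-\operatorname{Re}(i\omega y)$, the real part of the right side is $-2\int\nu\operatorname{Re}\zeta$. This proves (12).

**Step 4: the atoms and (D2).** By linearity, (9) and (12) extend to every even smooth $\nu\ge0$ with compact support in $(-\Omega,\Omega)$. To see this, add $\eta\nu_0$, where $\nu_0\in\mathcal N$ is positive on the support of $\nu$, and let $\eta\downarrow0$.

For $x\in\Lambda$ put $e_x=1-2T_*(ix)$. This is $1$ at a zero of $P$ and $-1$ at a pole. Test (9) with $Z=0$ and with $\nu$ vanishing near $\Lambda\cup\{0\}$. By (6) and (12), for $0<\omega<\Omega$ with $\omega\notin\Lambda$,
$$c(\omega)v(\omega)-2\operatorname{Re}\zeta(i\omega)+\frac1\pi\Big(\sigma_\infty+\sum_{x\in\Lambda}e_x\sigma_x\frac{x^2}{x^2-\omega^2}\Big)\le0. \tag{13}$$

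The terms for $x$ and $-x$ are equal. If $|x|<\Omega$ and $\sigma_x>0$, the left side is unbounded above on one side of $|x|$. So those atoms vanish. If $|x|\ge\Omega$, then $e_x=1$ because $\omega_P<\Omega$. Hence every remaining term in the parentheses is nonnegative, and $2\operatorname{Re}\zeta\ge cv$ on $(0,\Omega)$. Together with (11), this is (D2).

Finally, suppose $\zeta\equiv0$. Then $v=0$ by (11), and (13) forces $\sigma=\sigma_0\delta_0$ with $\sigma_0>0$. But $J_{\nu,0}(0)=2\nu(0)/h>0$ for $\nu\in\mathcal N$, contradicting (9). ∎

## 6. From a dual function to an obstruction

**Proposition 7.** *If a dual function exists, then an obstruction exists.*

*Proof.*

**Step 1: the phase.** The functions $\zeta_1$ and $\zeta_2$ have the same modulus on the axis, so their outer factors agree up to a constant. Let $V$ and $U$ be their respective inner factors, normalized as in (H4). Then
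$$\Delta(s):=e^{-as}\frac{\zeta(-s)}{\zeta(s)}=\frac{B_pU}{B_zV}.$$
No constant factor appears, because $\Delta(i\omega)=e^{-i(a\omega+2\arg\zeta(i\omega))}$ tends to $1$ as $\omega\downarrow0$ by (D2).

By (D2) and continuity, $\psi(\omega)-a\omega\in[0,h\omega]+2\pi\mathbb Z$ for $0\le\omega<\Omega$. These intervals are disjoint and $\psi(0)=0$. Hence (2) holds.

**Step 2: $V$ is a Blaschke product of degree less than $n$.** Suppose not. Then either $V$ has $n$ zeros $\lambda_1,\dots,\lambda_n\in\mathbb C_+$, counted with multiplicity, or it has a factor $e^{-\beta s}$ with $\beta>0$. Put $\Pi(s)=\prod_j(p_j-s)(\bar p_j+s)$. In the two cases define, respectively,
$$\Gamma(s)=\frac{\Pi(s)}{\prod_j(\lambda_j-s)(\bar\lambda_j+s)},\qquad \Gamma(s)=\Pi(s)\Big(\frac1s\sinh\frac{\beta s}{2n+2}\Big)^{2n+2}.$$

In both cases $\Gamma\ge0$ on the axis, and $\Phi=\Gamma\zeta\not\equiv0$ is analytic on $\overline{\mathbb C}_+$. Moreover,
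$$\Phi(s)/s\to0\ \text{ as } s\to\infty\text{ in }\overline{\mathbb C}_+,\qquad \Phi(x)\to0\ \text{ as }x\to+\infty. \tag{14}$$
In the first case this follows from (D1) and $\Gamma(\infty)=1$. In the second, $\zeta=O(|s|e^{-\beta\operatorname{Re}s})$ and $\Gamma=O(|s|^{-2}e^{\beta\operatorname{Re}s})$.

By (D2), $\Phi(0)\ge0$. The function $(\Phi-\Phi(0))/s\in\mathcal A_0$ has real part $\Gamma\operatorname{Im}\zeta/\omega\ge0$ on the axis, hence nonnegative real part in $\mathbb C_+$. So $g=\operatorname{Re}(\Phi/s)$ is a nonnegative harmonic function in $\mathbb C_+$. It is not identically zero, since otherwise $\Phi/s$ would be a constant, and that constant would be $0$ by (14).

Harnack's inequality gives $g(x)\ge g(1)/x$ for $x\ge1$. Thus $\operatorname{Re}\Phi(x)\ge g(1)>0$, contradicting (14).

**Step 3: $U$ can be taken rational.** Suppose $U$ is not rational. The real meromorphic function $F=(1-U)/(1+U)$ has positive real part in $\mathbb C_+$, is imaginary on the axis, and vanishes at $0$. Its Herglotz representation is therefore
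$$F(s)=\mu_0s+\sum_{k\ge1}\frac{\mu_ks}{s^2+t_k^2},\qquad \mu_0\ge0,\quad\mu_k>0,\quad 0<t_k\uparrow\infty,$$
with locally uniform convergence away from the poles.

By Step 2, $\Delta$ has a zero in $\mathbb C_+$, so it is neither $e^{-as}$ nor $e^{-bs}$. Since $\psi$ is real analytic, equality occurs in (2) only on a finite set $\Xi\subset[0,\Omega]$, which contains $0$. For some $\gamma>0$ and some integer $D\geq1$,
$$\min\{\psi-a\omega,\ b\omega-\psi\}\ge\gamma\operatorname{dist}(\omega,\Xi)^D\quad\text{on }[0,\Omega]. \tag{15}$$

Call the vector of derivatives of orders $0,\dots,D$ at the points of $i\Xi$ the *jet* of a function. Among the terms of the series with $t_k>2\Omega$, choose finitely many whose jets span, over $\mathbb R$, the jets of all such terms.

Truncate the series at a large index $l$. The jet of the discarded tail lies in that span and tends to zero. It can therefore be restored by changes of size $o(1)$ in the chosen coefficients $\mu_k$, which remain positive. By Taylor's theorem, the resulting rational function $F_l$ satisfies
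$$|(F_l-F)(i\omega)|\le o(1)\operatorname{dist}(\omega,\Xi)^D\quad\text{on }[0,\Omega].$$

Now $U_l=(1-F_l)/(1+F_l)$ is a Blaschke product, and $|U_l-U|\le2|F_l-F|$ on the axis. Replacing $U$ by $U_l$ changes $\psi$ by at most $o(1)\operatorname{dist}(\omega,\Xi)^D$ on $[0,\Omega]$. By (15), condition (2) is preserved for large $l$. ∎

**Proof of Theorem 1.** Lemmas 3 and 4 give $1\Rightarrow4$. Propositions 6 and 7 give $4\Rightarrow3$. Lemmas 5 and 3 give $3\Rightarrow2$. The implication $2\Rightarrow1$ is trivial. ∎

**Proof of Theorem 2.** Let $a=0$, and let $q\neq0$ be real with $\deg q<n+m$. The function $\zeta=q(s)/d(-s)$ satisfies (D1), and on the axis it equals $dq/|d|^2$. So it is a dual function exactly when (3) holds.

If such a $q$ exists, or if $h\omega_P\ge2\pi$, then $[0,h]$ is not stabilizable, by Proposition 7 and Theorem 1. Conversely, if $[0,h]$ is not stabilizable and $h\omega_P<2\pi$, then Lemma 5 and Proposition 6 produce such a $q$.

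Given the first inequality in (3), the second is equivalent to $\arg(dq)(i\omega)\le h\omega/2$ for all $\omega>0$. This gives (4). ∎

## 7. Consequences

### Two unstable poles, or one pole and one zero

**Corollary 8.** *Let $\omega_P=0$. Suppose that either*

* *$n=2$ and $m=0$, with $d_1=1/p_1+1/p_2$ and $d_2=1/(p_1p_2)$ (the poles may be real or complex), or*
* *$n=m=1$ and $z<p$, with $d_1=1/p-1/z$ and $d_2=-1/(pz)$.*

*Then*
$$\mathrm{DM}(P)=\max_{\omega>0}\ \frac2\omega\,\arg\big[1+(d_1^2-d_2)\,\omega^2+i\,d_1d_2\,\omega^3\big].$$

*Proof.* Here $d=1+d_1s+d_2s^2$ and $q=q_0+q_1s$. The supremum in (4) is finite only if $q_0>0$, so take $q_0=1$. Then
$$\operatorname{Im}(dq)(i\omega)=\omega(d_1+q_1-d_2q_1\omega^2).$$
Thus $q$ is feasible exactly when $q_1\ge-d_1$ and $d_2q_1\le0$. The argument of $dq$ increases with $q_1$, so the least feasible $q_1$ is optimal. In both cases $d_1d_2>0$, so this value is $q_1=-d_1$. Substitution gives the formula. ∎

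For $n=m=1$ and $p<z$, the same argument gives $q_1=0$ and recovers the value $2/p-2/z$ of [3]. The upper-bound half of Corollary 8 may overlap with [4, 5]; the claim here is exactness.

Numerically, a double pole at $p$ gives $\mathrm{DM}\approx0.964/p$. The pair $e^{\pm i\pi/4}$ gives $\mathrm{DM}\approx1.319$, whereas the upper bound of [3] is about $3.636$. That bound is therefore not tight for a general complex pair, contrary to the summary of it in [7].

### Predictor feedback versus the optimum

Consider $\dot x(t)=px(t)+u(t-\tau)$ with $p>0$, the type of system used as the example in [1]. For a nominal delay $r$, let $\varepsilon^*(r)$ be the supremum of those $\varepsilon\le r$ for which $[r-\varepsilon,r+\varepsilon]$ is stabilizable.

**Corollary 9.** *If $pr\ge\log3$, then*
$$\frac2p\,e^{-pr}\ \le\ \varepsilon^*(r)\ \le\ -\frac1p\log\big(1-2e^{-pr}\big).$$
*In particular, $\varepsilon^*(r)\sim2e^{-pr}/p$ as $r\to\infty$. Predictor feedback designed for the delay $r$ tolerates at most $\varepsilon=(1+o(1))\,e^{-pr}/p$, uniformly in its gain.*

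*Proof.* **Lower bound.** Suppose $[r-\varepsilon,r+\varepsilon]$ is not stabilizable. Theorem 1 gives a Blaschke product $\Delta$ with $\Delta(p)=0$ and $|\psi-r\omega|\le\varepsilon\omega$ for $0\le\omega\le\pi/\varepsilon$. Put
$$G=(\Delta-e^{-rs})/s\in H^\infty,\qquad I=e^{-rs}\Delta .$$
Then $|G|\le\varepsilon$ on the whole axis, since $|G|\le2/|\omega|$ for $|\omega|\ge\pi/\varepsilon$. Also $I$ is inner, $I(p)=0$, and $G=I\bar G$ on the axis.

We use the averaging argument behind Visser's coefficient inequality for polynomials. Let $\mathbb E$ denote the Poisson average on the axis for the point $p$. Then
$$\mathbb E\,G=\mathbb E[GI^{-1}]=G(p),$$
and $\mathbb E[GI^k]=0$ for every other integer $k$. For $0<\lambda<1$, the weight $K=\sum_{k\in\mathbb Z}\lambda^{|k|}I^k$ is nonnegative and $\mathbb EK=1$. Hence
$$(1+\lambda)\,e^{-pr}/p=|\mathbb E[GK]|\le\varepsilon .$$
Let $\lambda\uparrow1$.

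**Upper bound.** Let $\varepsilon=-p^{-1}\log(1-2e^{-pr})$, so that $\varepsilon\le r$. Put
$$f(s)=\tfrac12(1-e^{-\varepsilon s}),\qquad L(s)=1-e^{-rs}f(-s),\qquad \Delta=\frac{e^{-rs}-f}{L}.$$
We have $|L-1|<1$ in $\mathbb C_+$, so $L$ is outer. On the axis $\Delta=e^{-ir\omega}\bar L/L$. By (H2), $\Delta$ is a meromorphic inner function, and $\Delta(p)=0$ by the choice of $\varepsilon$.

Since $|L(i\omega)-1|=|\sin(\varepsilon\omega/2)|$, we get $|\psi-r\omega|=2|\arg L|\le\varepsilon\omega$ for $0\le\omega<\pi/\varepsilon$. By Lemmas 3 and 4, the interval is not stabilizable.

**Predictor feedback.** Let the nominal closed-loop pole be $-\lambda<0$. By [1, (2.7)], the characteristic equation at delay $r+t$ is
$$1+(e^{-ts}-1)T(s)=0,\qquad T(s)=\frac{(p+\lambda)e^{pr}e^{-rs}}{s+\lambda}.$$
For $p\le\omega\le p+2\pi/r$ we have $|T(i\omega)|\ge pe^{pr}/\omega$, which exceeds $1/2$ for large $r$. On this interval the argument of $T$ falls by at least $2\pi$. So $\operatorname{Re}T(i\omega)=1/2$ at some $\omega$ in it.

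This $i\omega$ is a characteristic root for some real $t$ with $|\omega t|\le\pi$, and
$$2|\sin(\omega t/2)|=1/|T(i\omega)|\le\omega e^{-pr}/p.$$
Thus $|t|\le(1+o(1))e^{-pr}/p$, uniformly in $\lambda$. ∎
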